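\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bp}{\begin{pmatrix}}
\newcommand{\ep}{\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Existence and stability of almost-constant steady solutions on an
interval from a single energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Melinand and Zumbrun that
symmetrizable hyperbolic-parabolic systems on an interval, with almost-constant
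inflow-outflow data, have steady solutions that are locally unique,
nondegenerate, and spectrally stable. All four conclusions come from one
differential inequality for the energy flux of the eigenvalue equation. Its
value at the outflow boundary controls the parabolic variables, and its average
controls the hyperbolic ones. The same proof gives a spectral gap and allows
block triangular symmetrizers.
\end{abstract}

\section{Introduction}\label{s:intro}

Following work on the ``1D shock tube problem'' for gas dynamics
\cite{MZ1,BMZ}, Melinand and Zumbrun \cite{MZ2} studied steady flow through a
bounded interval for general viscous conservation laws. Their main result for
symmetrizable systems \cite[\S 2.3, Theorem 2.7]{MZ2} is the existence, local
uniqueness, nondegeneracy, and spectral stability of small-amplitude steady
solutions. They obtain the first three properties from an explicit study of
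the constant-coefficient problem, and the last from a weighted energy estimate.

Our goal here is to replace both arguments by one elementary computation.
Beyond it, we use only the inverse function theorem and the basic theory of the
Cauchy problem for ODE.

\subsection{Equations and assumptions}\label{s:eqs}

The system under study is
\begin{equation}\label{sys}
\partial_t f^0(U)+f(U)_x=(B(U)U_x)_x,\qquad 0<x<1,
\end{equation}
for $U=(U_I,U_{II})$ in an open set $\mathcal U\subset\R^r\times\R^{n-r}$, with
boundary conditions
\begin{equation}\label{BC}
U(0)=U_0=(U_{0I},U_{0II}),\qquad U_{II}(1)=U_{1II}.
\end{equation}
Here $f^0$ is $C^1$, and $A^0=df^0$, $A=df$ and $B$ have the block forms
\[
A^0=\bp \Id_r&0\\A^0_{21}&A^0_{22}\ep,\qquad
A=\bp A_{11}&A_{12}\\A_{21}&A_{22}\ep,\qquad
B=\bp 0&0\\0&B_{22}\ep .
\]
Keeping the labels of \cite{MZ2}, we assume on $\mathcal U$:

\medskip
\noindent(\textbf{H0}) The maps $f$ and $B$ are smooth.

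\medskip
\noindent(\textbf{H2}) The spectrum of $A_{11}$ lies in $(0,+\infty)$.

\medskip
\noindent(\textbf{H3}$'$) There is a smooth real matrix function $S(U)$, with
$S_{12}=0$, such that $SA$ is symmetric, $SA^0$ is symmetric positive definite,
and $S_{22}B_{22}+(S_{22}B_{22})^T>0$.

\medskip
\noindent Condition (\textbf{H3}) of \cite{MZ2} is the special case $S_{21}=0$
of (\textbf{H3}$'$). The further parabolicity condition (\textbf{H1}) imposed
there will not be needed.

Note that $A^0$, $A_{11}$ and $B_{22}$ are invertible. Also,
$S_{11}=(SA^0)_{11}$ is symmetric positive definite and
$S_{11}A_{11}=(SA)_{11}$ is symmetric. The symmetric matrix
$S_{11}^{-1/2}(S_{11}A_{11})S_{11}^{-1/2}$ is similar to $A_{11}$, so
(\textbf{H2}) gives
\begin{equation}\label{pos}
(SA)_{11}>0.
\end{equation}

In the following, $'$ stands for $d/dx$, $\la\cdot,\cdot\ra$ for the Hermitian
product of vectors, and $\|\cdot\|$ for the norm of $L^2(0,1)$. A steady
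solution is a function $\hat U\in C^1([0,1];\mathcal U)$ satisfying
\eqref{BC} and
\begin{equation}\label{steady}
f(\hat U)'=(B(\hat U)\hat U')'.
\end{equation}

\subsection{Main results}\label{s:main}

In Section \ref{s:linear}, we show that the linearization about any
almost-constant function has no eigenvalue in a half-plane $\Re\lambda\ge-\eta$,
with $\eta>0$. This is the only estimate of substance in the paper.

In Section \ref{s:evans}, we deduce that an $(n-r)\times(n-r)$ shooting matrix
$T(\lambda)$ is invertible on this half-plane, which therefore contains no
spectrum of any kind.

In Section \ref{s:steady}, we recognize $T(0)$ as the Jacobian matrix of the
shooting map for \eqref{steady}. This yields Theorem \ref{main}: \emph{for each
$U_0$ and all $U_{1II}$ near $U_{0II}$ there is an almost-constant steady
solution, which is locally unique, nondegenerate, and spectrally stable.} That
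is the theorem of \cite{MZ2} in full, under slightly weaker hypotheses.

\subsection{Discussion and open problems}\label{s:disc}

The only earlier proof for general systems known to us is that of \cite{MZ2}.
For existence, it solves the constant-coefficient problem by a Jordan
decomposition. This leads to a nonresonance condition on the spectrum of
$B_{22}^{-1}(A_{22}-A_{21}A_{11}^{-1}A_{12})$, which is then verified in two
algebraic lemmas. For stability, it adapts a compact-resolvent result from
\cite{MZ1}, treats constant states, and then perturbs by means of a weight
$e^{-\alpha x}$, with $\alpha$ balanced against the amplitude and the
viscosity.\footnote{As printed, the matrix inequality used there requires
$SA>0$, whereas the hypotheses give only \eqref{pos}: take $A^0=S=\Id$,
$A=\diag(1,-1)$, $B=\diag(0,1)$. One more step is needed, absorbing the other
blocks in the viscous term by Poincar\'e's inequality.} None of these steps
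occurs below. An alternative suggested in \cite{MZ2}, continuity of the
eigenvalue ODE in its coefficients, would call for a separate bound at large
$|\lambda|$; our estimate covers all frequencies together.

The ingredients we use have clear precedents. The shooting map is that of
\cite{MZ1,BMZ,MZ2}, and the energy identity over the whole interval appears for
constant states in \cite{MZ1,MZ2}. We stop that identity at a variable point
$x$. Averaging over $x$ amounts to inserting the weight $1-x$, so the
underlying mechanism is still Goodman's \cite{Go}; see \cite{GW} for a recent
use of spatial weights in hyperbolic inflow problems. The gain is that the two
blocks are estimated one after the other, with nothing to balance. The link
between $T(0)$ and the shooting map is the Zumbrun--Serre/Rousset principle
\cite{ZS,R}. It is recorded in \cite[Lemma 2.4]{MZ2}, but is not used there to
prove existence. For boundary layers, the deduction of transversality from
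spectral stability is found in the work of Gu\`es, M\'etivier, Williams and
Zumbrun \cite{GMWZ}, as is the triangular form of the symmetrizer.

We do not address the large-amplitude and vanishing-viscosity questions raised
in \cite{MZ2}. Some restriction on the amplitude appears to be necessary, in
view of the numerical examples of nonuniqueness and instability in \cite{BMZ}.
It would be interesting to know how large an amplitude can be allowed as the
viscosity tends to zero.

\section{Existence, uniqueness and spectral stability}\label{s:existence}

Throughout, we assume (\textbf{H0}), (\textbf{H2}), (\textbf{H3}$'$) and fix
$U_0\in\mathcal U$.

\subsection{The linearized problem}\label{s:linear}

Let $\hat U:[0,1]\to\mathcal U$ be smooth, and evaluate $A^0$, $A$, $B$, $S$ at
$\hat U(x)$. The operator obtained by linearizing \eqref{sys}--\eqref{BC} is
\[
\mathcal LV=(A^0)^{-1}\left(\bp 0\\W\ep-AV\right)',\qquad
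W:=B_{22}V_{II}'+\big(dB_{22}(\hat U)V\big)\hat U_{II}',
\]
acting in $L^2((0,1);\C^n)$ with domain
\[
\mathcal D=\{(V_I,V_{II})\in H^1\times H^2:\ V(0)=0,\ V_{II}(1)=0\}.
\]
Its eigenvalue equation reads
\begin{equation}\label{eval}
\lambda A^0V+(AV)'=\bp 0\\W'\ep .
\end{equation}

\begin{lemma}\label{key}
There is $\eta>0$ such that, if
\begin{equation}\label{small}
\hat U(0)=U_0,\qquad \sup_{[0,1]}|\hat U'|\le\eta,\qquad \Re\lambda\ge-\eta,
\end{equation}
then the only solution of \eqref{eval} in $\mathcal D$ is $V=0$.
\end{lemma}

\begin{proof}
Fix a closed ball $K\subset\mathcal U$ centered at $U_0$. We take $\eta$ at
most its radius, so that $\hat U$ has values in $K$. Below, $\beta$ and $C$ are
positive constants depending only on the system and on $K$. By \eqref{pos} and
(\textbf{H3}$'$), we have on $K$, for complex vectors $y$ and $z$,
\[
\la (SA)_{11}y,y\ra\ge\beta|y|^2,\qquad
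\Re\la S_{22}B_{22}z,z\ra\ge\beta|z|^2 .
\]
For a solution $V\in\mathcal D$, put $N=\|V\|^2+\|V_{II}'\|^2$ and consider the
energy flux
\[
J=\tfrac12\la SAV,V\ra-\Re\la S_{22}W,V_{II}\ra .
\]
It is absolutely continuous, and $J(0)=0$. As $SA$ is symmetric,
\[
J'=\Re\la S(AV)',V\ra-\Re\la S_{22}W',V_{II}\ra-\Re\la S_{22}W,V_{II}'\ra+R,
\]
where
\[
R=\tfrac12\la (SA)'V,V\ra-\Re\la SA'V,V\ra-\Re\la S_{22}'W,V_{II}\ra .
\]
By \eqref{eval} and $S_{12}=0$, the first two terms of $J'$ add up to
$-(\Re\lambda)\la SA^0V,V\ra$, which is at most $C\eta|V|^2$. Moreover
$|W-B_{22}V_{II}'|\le C\eta|V|$, and each term of $R$ contains a factor
$\hat U'$. Hence
\[
J'+\beta|V_{II}'|^2\le C\eta\,(|V|^2+|V_{II}'|^2),
\]
and so
\begin{equation}\label{flux}
J(x)+\beta\int_0^x|V_{II}'|^2\le C\eta N\qquad\text{for all }x\in[0,1].
\end{equation}

First take $x=1$. Since $V_{II}(1)=0$, we have
$J(1)=\frac12\la(SA)_{11}V_I(1),V_I(1)\ra\ge0$. Together with $V_{II}(0)=0$,
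this gives
\begin{equation}\label{par}
\|V_{II}\|^2\le\|V_{II}'\|^2\le C\eta N.
\end{equation}
Next, at every $x$, \eqref{flux} and the definition of $J$ give
\[
C\eta N\ge J\ge\tfrac\beta2|V_I|^2-C|V_{II}|\,(|V|+|V_{II}'|)
\ge\tfrac\beta4|V_I|^2-C(|V_{II}|^2+|V_{II}'|^2).
\]
Integrating over $[0,1]$ and using \eqref{par}, we get $\|V_I\|^2\le C\eta N$.
Altogether $N\le C\eta N$, so $V=0$ once $C\eta<1$.
\end{proof}

\subsection{The Evans function}\label{s:evans}

Let $G\in L^2$, and consider the equation $(\lambda-\mathcal L)V=G$ without
boundary conditions. Since $A_{11}$ and $B_{22}$ are invertible, we may solve
its first block row for $V_I'$ and then the second for $V_{II}''$. It is thus a
linear first-order ODE for $(V_I,V_{II},V_{II}')$, with continuous coefficients
and $L^2$ forcing. For each $h\in\C^{n-r}$ it has a unique solution with
\begin{equation}\label{cauchy}
V(0)=0,\qquad V_{II}'(0)=h,
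\end{equation}
and the map $(h,G)\mapsto V\in H^1\times H^2$ is linear and bounded. In
particular,
\begin{equation}\label{T}
V_{II}(1)=T(\lambda)h+Q(\lambda)G,
\end{equation}
with $T(\lambda)$ a square matrix and $Q(\lambda):L^2\to\C^{n-r}$ bounded. Up
to a nonzero factor, $\det T(\lambda)$ is the Evans function of \cite{MZ2}.

\begin{proposition}\label{res}
Under \eqref{small}, the matrix $T(\lambda)$ is invertible and $\lambda$
belongs to the resolvent set of $\mathcal L$.
\end{proposition}

\begin{proof}
If $T(\lambda)h=0$, the solution of \eqref{eval}, \eqref{cauchy} lies in
$\mathcal D$. It vanishes by Lemma \ref{key}, so $h=0$. Thus $T(\lambda)$ is
invertible. By \eqref{T}, $(\lambda-\mathcal L)V=G$ then has exactly one
solution in $\mathcal D$, the one with $h=-T(\lambda)^{-1}Q(\lambda)G$, and it
is a bounded function of $G$.
\end{proof}

\subsection{Almost-constant steady states}\label{s:steady}

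Expanding the first block row of \eqref{steady} and integrating the second, we
see that \eqref{steady}, with $U(0)=U_0$ and $U_{II}'(0)=c\in\R^{n-r}$, is
equivalent to
\begin{equation}\label{shoot}
\bp A_{11}(U)&A_{12}(U)\\0&B_{22}(U)\ep U'
=\bp 0\\ f_{II}(U)-f_{II}(U_0)+B_{22}(U_0)c\ep,\qquad U(0)=U_0 .
\end{equation}
The matrix on the left is invertible, so this is a smooth Cauchy problem.
Denote its maximal solution by $U^c$, and set $\Phi(c)=U^c_{II}(1)$ whenever
$U^c$ is defined on $[0,1]$. Steady solutions correspond one-to-one to the
roots of $\Phi(c)=U_{1II}$. As in \cite{MZ2}, where the map $\Phi-U_{1II}$ is
called $\Psi$, a solution is \emph{nondegenerate} if $d\Phi(c)$ is invertible.

\begin{theorem}\label{main}
Assume {\rm(\textbf{H0}), (\textbf{H2}), (\textbf{H3}$'$)}, and let
$U_0\in\mathcal U$. There are positive constants $\delta$, $\eps$, $\eta$ and
$C_k$, $k\ge0$, such that the following hold whenever
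$|U_{1II}-U_{0II}|\le\delta$.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{sys}--\eqref{BC} has exactly one steady solution
$\hat U$ with $|\hat U_{II}'(0)|\le\eps$. It is smooth, and
$\|\hat U-U_0\|_{C^k}\le C_k|U_{1II}-U_{0II}|$ for all $k$.
\item[\rm(ii)] This solution is nondegenerate.
\item[\rm(iii)] The linearized operator about $\hat U$ has no spectrum, and its
Evans function has no zero, in $\Re\lambda\ge-\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma \ref{key}. For $c=0$, the solution of \eqref{shoot} is
the constant $U_0$. By smooth dependence on parameters, for all $c$ near $0$
the solution $U^c$ is defined on $[0,1]$, is smooth in $(x,c)$, and satisfies
$|(U^c)'|\le\eta$. Proposition \ref{res} therefore applies with $\hat U=U^c$.

Differentiating \eqref{steady} with respect to $c$, we find that
$V=(\partial_cU^c)h$ solves \eqref{eval} with $\lambda=0$ and data
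\eqref{cauchy}. Hence $d\Phi(c)=T(0)$, which is invertible. By the inverse
function theorem, for small $\eps>0$ the map $\Phi$ is a diffeomorphism on a
neighborhood of $\{|c|\le\eps\}$, and the image of this ball contains a closed
ball of radius $\delta>0$ about $\Phi(0)=U_{0II}$.

This proves existence, uniqueness and (ii). The bounds in (i) hold because
$\hat U$ is a smooth function of $(x,U_{1II})$, equal to $U_0$ when
$U_{1II}=U_{0II}$. Finally, (iii) is Proposition \ref{res}.
\end{proof}

\begin{remark}
Uniqueness holds also in a neighborhood of $U_0$ for the uniform norm. Indeed,
let $\hat U=U^c$ be a steady solution with $\sup|\hat U-U_0|\le\kappa$, where
$\kappa$ is small. The second row of \eqref{shoot} gives
$|\hat U_{II}'-c|\le C\kappa(1+|c|)$. Integrating over $[0,1]$, we obtain
$|c|\le C\kappa(1+|c|)$, whence $|c|\le\eps$.
\end{remark}

\begin{remark}
Triangular symmetrizers are convenient in examples. For isentropic gas
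dynamics, $U=(\rho,u)$, $f^0=(\rho,\rho u)$, $f=(\rho u,\rho u^2+p(\rho))$ and
$B=\diag(0,\nu)$, with $\rho,u,\nu,p_\rho>0$. In these variables no diagonal
$S$ makes $SA^0$ symmetric positive definite, since $A^0_{21}=u\ne0$. However,
{\rm(\textbf{H3}$'$)} holds with
\[
S=\bp p_\rho/\rho&0\\-u&1\ep,\qquad
SA^0=\bp p_\rho/\rho&0\\0&\rho\ep,\qquad
SA=\bp up_\rho/\rho&p_\rho\\p_\rho&\rho u\ep .
\]
Theorem \ref{main} thus applies directly to subsonic, sonic and supersonic
states $U_0$.
\end{remark}

\subsection{Conclusions}

For symmetrizable systems, the small-amplitude theory reduces to the flux
inequality \eqref{flux}. The positivity of $(SA)_{11}$ enters twice: it gives
the flux a sign at the outflow boundary, and it lets the flux control $V_I$ in
the interior. Spectral stability follows, and existence, local uniqueness and
nondegeneracy follow from the special case $\lambda=0$.

\end{document}
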